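# Decremental (3+ε)-Approximate All-Pairs Shortest Paths in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study All-Pairs Approximate Shortest Paths (APASP) in weighted undirected graphs under edge deletions and weight increases. Our main result is a $(3+\varepsilon)$-APASP algorithm with $\tilde O(n^2)$ total update time. It maintains the distance matrix explicitly, so this time is optimal up to logarithmic factors. The best previous bounds were $\tilde O(n^{7/3})$, by Koveshi, Roditty and Sapir [arXiv'26], and $\tilde O(m\sqrt n)$, by Łącki and Nazari [ICALP'22].

In $\tilde O(n^{7/3})$ time we obtain stretch $\frac73+\varepsilon$, which answers a question of Koveshi, Roditty and Sapir. For stretch $2+\varepsilon$ we reduce the total update time from $n^{3/2+o(1)}m^{1/2}$ to $(m\sqrt n+n^{5/3}m^{1/3})n^{o(1)}$. We also obtain $(1+\varepsilon,\,2(k-2)W_1+2W_2)$-APASP in $n^{2-1/k+o(1)}m^{1/k}$ time, where $W_i$ is the weight of the $i$-th heaviest edge of a shortest path.

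## 1 Introduction

Let $G$ be a weighted undirected graph with $n$ vertices and initially $m\ge n$ edges. In the *decremental* setting, edges are deleted and weights are increased. An $(\alpha,\beta)$-APASP algorithm maintains estimates with
$$\delta(u,v)\le d[u,v]\le\alpha\,\delta(u,v)+\beta,$$
where $\delta$ is the current distance. We write $\alpha$-APASP when $\beta=0$. The *total update time* is the cost of the whole update sequence.

Cohen and Zwick [CZ01] computed $3$-APASP for a static graph in $\tilde O(n^2)$ time. The known decremental algorithms for this stretch are polynomially slower on dense graphs.

**Question 1.** Can $(3+\varepsilon)$-APASP be maintained in $\tilde O(n^2)$ total update time?

We show that it can.

### 1.1 Related Work

We compare with combinatorial algorithms. In the static setting, Cohen and Zwick [CZ01] also obtained stretch $\frac73$ in $\tilde O(n^{7/3})$ time, and additive stretch $2\sum_{i<k}W_i$ in $\tilde O(n^{2-1/k}m^{1/k})$ time. Baswana and Kavitha [BK10] obtained stretch $2$ in $\tilde O(m\sqrt n+n^2)$ time and stretch $(2,W_1)$ in $\tilde O(n^2)$ time.

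In the decremental setting, Chechik [Che18] maintained stretch $3+\varepsilon$ in $mn^{1/2+o(1)}$ time, which Łącki and Nazari [ŁN22] improved to $\tilde O(m\sqrt n)$. Dory, Forster, Nazari and de Vos [DFNV24] maintained stretch $2+\varepsilon$ in $n^{3/2+o(1)}m^{1/2}$ time, and stretch $(2+\varepsilon,W_1)$ in $n^{1+o(1)}m^{3/4}$ time.

The closest work is by Koveshi, Roditty and Sapir [KRS26]. With multiplicative stretch $1+\varepsilon$, and up to $n^{o(1)}$ factors in time, they obtain additive stretch:

- $2W_2$ in $n^{3/2}m^{1/2}$ time;
- $2W_1+2W_2$, and hence stretch $3+\varepsilon$, in $n^{7/3}$ time;
- $2(k-1)W_1$ in $\min\{n^{2-1/k}m^{1/k},\,n^{2+2/(3k-2)}\}$ time.

They call an algorithm *statically competitive* if it loses only $\varepsilon$ in stretch and $n^{o(1)}$ in time against the best static combinatorial algorithm. They ask which stretches admit such algorithms, and whether a stretch such as $\frac73$ can be maintained [KRS26, Questions 2 and 4].

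### 1.2 Our Results

Throughout, $\varepsilon>0$ is fixed, weights lie in $[1,n^{O(1)}]$, and the adversary is oblivious. All guarantees hold with high probability. Each algorithm maintains the matrix $d$ explicitly, so queries take constant time. We omit the constant time needed to read each update.

| Stretch | Previous total update time | This paper |
|---|---|---|
| $3+\varepsilon$ | $\min\{m\sqrt n,\ n^{7/3}\}$ | $n^2$ |
| $\frac73+\varepsilon$ | $n^{3/2}m^{1/2}$ | $n^{7/3}$ |
| $2+\varepsilon$ | $n^{3/2}m^{1/2}$ | $m\sqrt n+n^{5/3}m^{1/3}$ |
| $(2+\varepsilon,W_1)$ | $nm^{3/4}$ | $n^{5/3}m^{1/3}$ |
| $(1+\varepsilon,2W_1+2W_2)$ | $\min\{n^{3/2}m^{1/2},\ n^{7/3}\}$ | $n^{5/3}m^{1/3}$ |

*Table 1: Total update times, omitting $n^{o(1)}$ factors.*

**Theorem 1.** There is a decremental $(3+\varepsilon)$-APASP algorithm with $\tilde O(n^2)$ total update time.

**Theorem 2.** There is a decremental $(\frac73+\varepsilon)$-APASP algorithm with $\tilde O(n^{7/3})$ total update time.

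Both bounds equal the static bounds of [CZ01].

**Theorem 3.** There is a decremental $(2+\varepsilon)$-APASP algorithm with $(m\sqrt n+n^{5/3}m^{1/3})n^{o(1)}$ total update time, and a decremental $(2+\varepsilon,W_1)$-APASP algorithm with $n^{5/3+o(1)}m^{1/3}$ total update time.

The first bound is a polynomial improvement whenever $n^{1+\Omega(1)}\le m\le n^{2-\Omega(1)}$. It is statically competitive for $m\ge n^{7/4}$.

**Theorem 4.** For every integer $2\le k\le\log n$, there is a decremental $(1+\varepsilon,\,2(k-2)W_1+2W_2)$-APASP algorithm with $n^{2-1/k+o(1)}m^{1/k}$ total update time.

For $k=2$ this recovers the first result of [KRS26]. For $k=3$ it speeds up their second result when $m\le n^{2-\Omega(1)}$. For every $k$ it sharpens their sparse $2(k-1)W_1$ tradeoff.

### 1.3 Organization

Sections 2 and 3 give notation and an overview. Section 4 develops our tools. Sections 5, 6, 7 and 8 prove Theorems 1, 3, 2 and 4, respectively. Section 9 discusses what remains open.

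## 2 Preliminaries

**Notation.** We assume that $n$ is a power of $4$. Let $\theta=\varepsilon/(c\log^2n)$, $\eta=\theta^2$ and $\kappa=c\log n$, for a large constant $c$. We write $x\lesssim y$ for $x\le(1+O(\theta\log n))y$. The closed ball of radius $r$ around $v$ is $B(v,r)$. The length of a walk $Q$ is $|Q|$, and $|xy|$ is the length of its part between $x$ and $y$. Values above a sufficiently large polynomial in $n$ are treated as $\infty$.

**Rounding.** Round the weights up to powers of $1+\eta$. Replace each edge by parallel copies, one for each such power that is at least its weight. All updates now become deletions, $\tilde O(m)$ in total. Hence *a walk that exists now existed, with the same length, at all earlier times*. Let $N_w(x)$ be the set of neighbors of $x$ along edges of weight $w$.

**Lemma 2.1** ([Ber17], [BGS21]). Consider a decremental undirected graph with $N$ vertices, $M\ge N$ edges and weights in $[1,n^{O(1)}]$. Single-source distances within a factor $1+1/\mathrm{polylog}\,n$ can be maintained explicitly and deterministically in $\tilde O(N^2)$ total time [Ber17]. For $N=\Theta(n)$, they can also be maintained in $M^{1+o(1)}$ total time [BGS21].

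By taking running maxima and rounding, we may assume that these estimates $\hat\delta$ never decrease, change $\tilde O(1)$ times each, and satisfy $\delta\le\hat\delta\le(1+\eta)\delta$. A fixed vertex set can serve as the source, by contracting it.

**Registers.** A *register* has a changing collection of *candidates*. Its value is the largest value that their minimum has had since the register was created, rounded up to a power of $1+\eta$. Zero stays zero, and the empty minimum is $\infty$. This abstracts a label of a Monotone Even–Shiloach tree [HKN16]. We use four facts.

1. A register is at least the current minimum of its candidates.
2. If at every time since its creation some candidate was at most $x$, then the register is at most $(1+\eta)x$.
3. A register changes $\tilde O(1)$ times. With a heap, each insertion, removal or change of a candidate costs $\tilde O(1)$.
4. A *trace* of a quantity is a register with that quantity as its only candidate. We keep all traces of one quantity in a heap and touch only those that it exceeds. They then cost $\tilde O(1)$ per trace, plus $\tilde O(1)$ per change of the quantity.

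Our dependencies are acyclic, and after an update we propagate changes in topological order. Every candidate below is an upper bound on the relevant distance, by the triangle inequality. Thus $d[u,v]\ge\delta(u,v)$ always holds, and we prove only upper bounds on $d[u,v]$.

## 3 Overview and Challenges

Static algorithms route a vertex with a large ball through a nearby sampled *pivot* [DHZ00, CZ01, TZ05]. Pivots that serve balls of size $a$ search a subgraph with about $na$ edges.

**Stretch propagation challenge.** These subgraphs gain edges as degrees fall. A label that cannot decrease keeps the error it had before an edge arrived, which is the obstacle identified in [KRS26].

We arrange that all insertions are caused by $\tilde O(1)$ *renewals* per vertex. Each renewal starts a fresh structure, called a *snapshot*, that sees only increases. A path is served by a snapshot made after its relevant insertions. Charging a path to its latest update goes back to King [Kin99].

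**Size challenge.** A snapshot may cost only $\tilde O(n)$. We therefore collect vertices with a common pivot into *groups* that only shrink, using the logarithmic method [BS80]. There are $\tilde O(\sqrt n)$ current groups for balls larger than $\sqrt n$, so a snapshot can afford all pairs of them.

We cut a path into *pieces*, each consisting of a walk inside a small ball and one further edge. Each piece pays for one detour to a pivot, of at most twice its own length. This gives stretch $3$.

**Degree challenge.** Listing all pieces is too expensive when a small ball contains vertices of high degree. For each $a$, we keep $\tilde O(a)$ edges per vertex and cover the other edges by $\tilde O(n/a)$ *hubs*. Both bounds hold over the entire update sequence. For a ball of size $b$ we take $a=n/b$. Then a piece is either cheap to list, or its last edge lies in one of only $\tilde O(b)$ hubs.

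## 4 Tools

### 4.1 Tokens, Windows and Groups

A *token* $\tau$ has an owner $v$, a pivot $p$, a radius $\rho_\tau$ and a level $a\in\{1,2,4,\dots,n\}$. It is *live* during one interval of time, starting at its *birth*. While it is live, $\delta(v,p)\le\rho_\tau$. Every vertex also owns a *trivial* token, which is always live and has radius $0$, level $1$ and the vertex itself as pivot.

**Lemma 4.1.** In $\tilde O(n^2)$ total time we can maintain tokens with the following properties.

- **(T1)** Each vertex ever owns $\tilde O(1)$ tokens. The pivots of level $a$ lie in a fixed set $V_a$ of size $\tilde O(n/a)$, where $V_1=V$.
- **(T2)** From the birth of $\tau$ on, $|B(v,\rho_\tau)|\le\kappa a$.
- **(T3)** At all times, for every $v$ and $r\ge1$, some live token of $v$ satisfies $r\le\rho_\tau\le(1+\theta)r$ and $|B(v,r)|\le a\le2|B(v,(1+\theta)r)|$.

*Proof.* We isolate pivots by sampling, as in witness finding [Sei95]. For each level $a$, draw $O(\log n)$ samples $S\subseteq V$ with rate $1/(2a)$. For $a>1$, their union is $V_a$. For each bit position, split $S$ into two halves by that bit of the vertex names, and apply Lemma 2.1 to each half.

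For each power $\rho\ge1$ of $1+\eta$, declare $(v,S,\rho)$ live if, for every bit position, the estimate from $v$ to one half is at most $\rho$ and the estimate to the other half exceeds $(1+\eta)\rho$. Then $S\cap B(v,\rho)$ is a single vertex, whose bits we know. This vertex is the pivot. Estimates never decrease, so the live times form an interval and the pivot never changes. This proves (T1).

With high probability, every ball with more than $\kappa a$ vertices contains two vertices of $S$. Balls only shrink, so (T2) follows.

For (T3), round $r$ up to a power $r_0$ of $1+\eta$, and let $r_j=r_0(1+\eta)^{2j}$. Some $j\le\log n$ has $|B(v,r_{j+1})|\le2|B(v,r_j)|$. Note that $r_{j+1}\le(1+\theta)r$. Take the level $a$ with $|B(v,r_{j+1})|\le a<2|B(v,r_{j+1})|$.

With probability at least $1/16$, a sample of level $a$ has exactly one vertex in $B(v,r_{j+1})$, and that vertex lies in $B(v,r_j)$. In that case $(v,S,(1+\eta)r_j)$ is live. A union bound over vertices, radii and times finishes the proof. ∎

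For $r\ge1$, let $\mathrm{tok}(v,r)$ be the first-born live token of $v$ with radius in $[r,(1+\theta)r]$. For $r<1$ we have $B(v,r)=\{v\}$, and we use the trivial token, both here and in (T3).

**Opening a token.** To *open* $\tau$, we compute $B_\tau=B(v,\rho_\tau)$ at its birth. From then on, even after $\tau$ dies, we run Lemma 2.1 from $v$ in $G[B_\tau]$. Call the estimates $d_\tau$. With adjacency lists sorted by weight, (T2) bounds the cost by $\tilde O(a^2)$. If a walk of length $\ell\le\rho_\tau$ leads from $v$ to $x$, then $x\in B_\tau$, and $d_\tau(x)\le(1+\eta)\ell$ has held since the birth of $\tau$.

**Windows and groups.** Number the tokens in order of birth. A *window* is an interval $(i2^j,(i+1)2^j]$ of numbers, and it is created when its last token is born. Binary expansion partitions any prefix of the tokens into $O(\log n)$ windows. The *windows of* $\tau$ are those in the partition of the tokens that precede $\tau$. A window of size $T$ is a window of at most $T$ tokens.

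A *group* $g$ consists of the tokens of one window that share a pivot $p_g$, a radius $\rho_g$ and a level. Its *members* are the owners of its live tokens, so it only loses members. Each vertex is ever a member of $\tilde O(1)$ groups. A window has $\tilde O(n/a)$ groups of level $a$.

A group is *current* if its window is in the partition of all tokens born so far. Each token lies in exactly one current group, which changes $O(\log n)$ times.

Until the end of Section 5, a token or group is *low* if its level is at most $\sqrt n$, and *high* otherwise. We open all low tokens, in $\tilde O(n^2)$ time.

### 4.2 Hubs

A *hub* $h$ consists of vertex sets $X_h,Y_h$ that only shrink, and a number $\omega_h$ such that $\delta(x,y)\le\omega_h$ for all $x\in X_h$ and $y\in Y_h$.

**Lemma 4.2.** For each level $a$, in $\tilde O(n^2)$ total time we can maintain *hubs of level $a$* and a set $E_a$ of *accepted* edges with the following properties.

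- **(H1)** Only $\tilde O(n/a)$ hubs are ever created.
- **(H2)** An accepted edge stays accepted until it is deleted. Each vertex is incident to $\tilde O(a)$ edges that are ever accepted.
- **(H3)** Edges are accepted in batches. The edges of a batch share an endpoint, its *owner*. Each vertex owns $\tilde O(1)$ batches.
- **(H4)** For each edge $xy\notin E_a$ of weight $w$, in either orientation, some hub has $x\in X_h$, $y\in Y_h$ and $\omega_h\le3(1+\theta)w$.

*Proof.* We run one instance for each window $I$, weight $w$ and level $b$. Let $T=|I|$. Call a token of $I$ *relevant* if its level is $b$ and its radius lies in $[w,(1+\theta)w]$. Let $U$ be the set of owners of relevant tokens. By (T2), $|N_w(x)|\le\kappa b$ for all $x\in U$. Every hub is created together with its mirror image.

**Case 1: $Tb\ge na$.** For each group $g$ of relevant tokens, create a hub. Its set $X$ is the set of members of $g$, its set $Y$ is $N_w(X)$, and $\omega=2\rho_g+w$. This gives $\tilde O(n/b)=\tilde O(T/a)$ hubs, maintained with counters in $\tilde O(Tn)$ time.

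**Case 2: $Tb<na$.** Let $F$ be the graph of edges of weight $w$ that touch $U$. It has $\tilde O(na)$ edges. Making a vertex $z$ a *center* creates the hub with $X=N_F(z)$, $Y=N_F(X)$ and $\omega=3w$. This costs $\tilde O(na)$ in total.

We maintain growing sets $U=U_0\supseteq U_1\supseteq\cdots$, of which only $U_0$ is initially nonempty. On entering $U_i$, a vertex becomes a center with probability $\min\{1,2^i/a\}$.

Whenever a token is born that has $I$ as one of its windows, its owner $y$ starts the following process with $M_0=N_w(y)\cap U$. A vertex leaves $M_i$ when its edge to $y$ is deleted.

> *Stage $i$.* Wait until $|M_i|\le\kappa a/2^i$. Then consider each $x\in M_i$. If $x\in U_{i+1}$, put $x$ in $M_{i+1}$. Otherwise accept $xy$, and add $x$ to $U_{i+1}$ if it has now received $2\kappa a$ edges in this way at stage $i$ of this instance.

The process ends when $M_i$ is empty, so it has $O(\log n)$ stages. At most $T$ processes are started. Hence
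$$|U_{i+1}|\le\frac{T\kappa a/2^i}{2\kappa a}=\frac{T}{2^{i+1}},$$
and the expected number of centers is $\tilde O(T/a)$. The sets $M_i$ and $U_i$ do not depend on the choice of centers.

The window sizes sum to $\tilde O(n)$. With a Chernoff bound, this gives (H1) and the running time. Each vertex lies in $U$ for $\tilde O(1)$ instances and starts $\tilde O(1)$ processes. This gives (H2) and (H3), with one batch per stage.

For (H4), suppose that $\mathrm{tok}(x,w)$ precedes $\mathrm{tok}(y,w)$. Then $\mathrm{tok}(x,w)$ is relevant in an instance whose window is a window of $\mathrm{tok}(y,w)$. In Case 1, the hub of its group covers $xy$. In Case 2, since $xy$ is not accepted, $y$ is waiting at some stage $i$ with $x\in M_i\subseteq U_i$ and $|M_i|>\kappa a/2^i$. With high probability $M_i$ contains a center $z$. Then $y\in N_F(z)$ and $x\in N_F(N_F(z))$. ∎

We apply the lemma to every level $a\ge\sqrt n$. There are $\tilde O(\sqrt n)$ hubs in total.

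### 4.3 Distances from Hubs

**Lemma 4.3.** In $\tilde O(n^2)$ total time we can maintain, for each set $S\in\{X_h,Y_h\}$ of each hub and each vertex $z$, a register $\lambda(S,z)$ with $\delta(S,z)\le\lambda(S,z)\lesssim3\delta(S,z)$.

*Proof.* We also use the $\tilde O(\sqrt n)$ sources $S=\{p\}$ with $p\in V_a$ and $a>\sqrt n$. For each source and each $0\le j\le J=O(\theta^{-1}\log n)$, we maintain the following registers.

| Register | Candidates |
|---|---|
| $L_0(S,z)$ | $0$, if $z\in S$ |
| $H_j(S,h)$, for $h$ of level $\sqrt n$ | $L_j(S,x)$ for $x\in X_h$ |
| $L'_j(S,z)$ | $L_j(S,z)$; $L_j(S,x)+w(xz)$ for $xz\in E_{\sqrt n}$; $H_j(S,h)+\omega_h$ if $z\in Y_h$ |
| $P_j(S,p)$ | $L'_j(S,x)+L_j(\{p\},x)$ for $x\in V$ |
| $L_{j+1}(S,z)$ | $L'_j(S,x)+d_\tau(x)$ for low tokens $\tau$ of $z$ and $x\in B_\tau$; $P_j(S,p)+\rho_\tau$ for live high tokens $\tau$ of $z$ with pivot $p$ |

Each source ever has $\tilde O(n^{3/2})$ candidates, which gives the running time.

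Let $\varphi(\ell)=(2\ell)^{20\theta}$. We show by induction on $j$ that a walk of length $\ell<(1+\theta)^j$ from $S$ to $z$ implies $L_j(S,z)\le3\ell\varphi(\ell)$. Then $\lambda=L_J$ is as required. The claim is clear for $\ell=0$, which covers $j=0$.

Let $1\le\ell<(1+\theta)^{j+1}$. The walk has started in $S$ ever since $S$ was created. So it suffices to exhibit, at each such time, a candidate of $L_{j+1}(S,z)$ that is at most $3\ell\varphi(\ell)/(1+\eta)$.

Let $\tau=\mathrm{tok}(z,\theta\ell)$ at that time. If $\tau$ is low, set $\alpha=\theta$ and $\varphi'=\varphi((1-\theta)\ell)$. If it is high, set $\alpha=\frac12$ and $\varphi'=\varphi(2\ell/3)$. In both cases $\varphi'\ge1+\theta$. Let $z'$ be the first vertex of the walk with $|z'z|\le\alpha\ell$, and let $\ell'=\ell-|z'z|$. We claim that
$$L'_j(S,z')\le(1+\eta)^2\,3\ell'\varphi'.$$

This is clear if $z'$ starts the walk. Otherwise, the prefix ending at the predecessor $z''$ of $z'$ is shorter than $(1-\alpha)\ell<(1+\theta)^j$, so induction applies to it. The edge $z''z'$ is either accepted or covered by a hub $h$. In the latter case, $z''$ has been in $X_h$ since $h$ was created, so $H_j(S,h)\le(1+\eta)L_j(S,z'')$. The claim follows in both cases.

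If $\tau$ is low, then $L'_j(S,z')+d_\tau(z')\le(1+\eta)^2\,3\ell\varphi'$. This suffices, because $(1+\eta)^3(1-\theta)^{20\theta}\le1$.

If $\tau$ is high, then $\rho_\tau\le2\theta\ell$. Its pivot $p$ has a walk to $z'$ of length at most $|z'z|+\rho_\tau\le2\ell/3$. Induction for the source $\{p\}$ gives
$$P_j(S,p)+\rho_\tau\le(1+\eta)^3\,3(\ell+2\rho_\tau)\varphi'.$$
This suffices, because $(1+\eta)^4(1+4\theta)(2/3)^{20\theta}\le1$. ∎

## 5 $(3+\varepsilon)$-APASP

### 5.1 Algorithm Description

**Links.** Let $\tau$ be a low token of $z$ with level $b$, and let $x\in B_\tau$. We create a *link* from $z$ to $x$ of length $d_\tau(x)$. For each edge $xy\in E_{n/b}$, we also create a link from $z$ to $y$ of length $d_\tau(x)+w(xy)$.

Heaps maintain $\mathrm{link}(g,y)$, the least length of a link from a member of $g$ to $y$. They also maintain $\mathrm{link}(g,g')$, the least length of a link from a member of $g$ to a member of $g'$.

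**Hub tables.** Let $h$ be a hub of level $a$. As soon as $|N_w(x)|\le\kappa a$, we create a register $\nu(h,x,w)$ with candidates $w+\lambda(Y_h,y)$ for $y\in N_w(x)$. For each group $g$, a heap maintains the minimum $\mu(h,g)$ of
$$d_\tau(x)+\lambda(Y_h,x)\qquad\text{and}\qquad d_\tau(x)+\nu(h,x,w).$$
The minimum ranges over low tokens $\tau$ of members of $g$, vertices $x\in B_\tau$ and weights $w$.

**Snapshots.** A vertex is *renewed* at an update if one of its tokens is born, or one of its batches is accepted. All vertices are renewed at time $0$. Once the structures above are up to date, each renewed vertex $y$ creates a *snapshot*, which is maintained forever.

The snapshot uses only the groups that are current, and the tokens that have been born, at its creation. Brackets $[\cdot]$ denote a trace started at that time, or at the creation of the hub involved if that is later. Two hubs or groups are *compatible* if the product of their levels is at least $n$.

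For each group $g$, the snapshot has a register $R_0(g)$, which bounds $\delta(y,p_g)$. Its candidates are:

- **(a)** $\lambda(X_h,y)+\omega_h+[\mu(h,g)]+\rho_g$, for each present or future hub $h$ compatible with $g$;
- **(b)** if $g$ is high, $d_\tau(y)+[\mathrm{link}(g,z)]+\rho_g$, for each low token $\tau$ with $y\in B_\tau$, where $z$ is the owner of $\tau$.

The snapshot also has an undirected graph $\Gamma$, whose nodes are a source and the high groups. Each ordered pair of high groups $g,g'$ gives an edge of weight $\rho_g+[\mathrm{link}(g,g')]+\rho_{g'}$. The weight of the edge from the source to $g$ is a register with candidates:

- $R_0(g)$;
- $R_0(g')+\rho_{g'}+[\mathrm{link}(g,g')]+\rho_g$, for each low group $g'$ compatible with $g$.

The graph $\Gamma$ is decremental, and we run Lemma 2.1 on it. For high $g$, let $R(g)$ be the resulting estimate plus $\rho_g$. For low $g$, let $R(g)=R_0(g)+\rho_g$. Thus $R(g)$ bounds the distance from $y$ to every member of $g$, and $R(g)\lesssim R_0(g)+\rho_g$.

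**Keys.** A *key* is a pair of tokens or groups. Its value is the minimum of its entries, kept in a heap. The entries are:

- **(K0)** $d_\tau(x)$, in the key formed by a low token $\tau$ and the trivial token of $x\in B_\tau$;
- **(K1)** $R(g)+R(g')$, in the key $(g,g')$, for each snapshot and each compatible pair of its groups;
- **(K2)** $d_\tau(y)+R(g)$, in the key $(\tau,g)$, for each snapshot of each vertex $y$, each low $\tau$ with $y\in B_\tau$, and each $g$ whose level is at least that of $\tau$.

A key *belongs to* $\{u,v\}$ while $u$ is the owner or a member of one side and $v$ of the other. Its value is then at least $\delta(u,v)$. Only $\tilde O(1)$ keys ever belong to a given pair.

### 5.2 Total Update Time

**Lemma 5.1 (Total Update Time).** All keys are maintained in $\tilde O(n^2)$ total time.

*Proof.* By (T2) and (H2), a low token of level $b$ ever yields $\tilde O(b\cdot n/b)=\tilde O(n)$ links. Each link changes $\tilde O(1)$ times and enters $\tilde O(1)$ heaps. The registers $\nu$ cost $\tilde O((n/a)\cdot na)$ per level. The heaps $\mu$ cost $\tilde O(\sqrt n\cdot n\cdot\sqrt n)$.

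By (T1) and (H3), each vertex creates $\tilde O(1)$ snapshots. A snapshot involves $\tilde O(n/a)$ hubs and groups of level $a$, and therefore $\tilde O(n)$ compatible pairs. This accounts for (a), (K1) and the edge weights of $\Gamma$. The graph $\Gamma$ has $\tilde O(\sqrt n)$ nodes, so Lemma 2.1 costs $\tilde O(n)$ on it.

We charge (b) and (K2) to the token $\tau$. If its level is $b\le\sqrt n$, then the vertices of $B_\tau$ create $\tilde O(b)$ snapshots. Each of them pairs $\tau$ with $\tilde O(n/b)$ groups.

Finally, snapshots read $\mathrm{link}$ and $\mu$ only through traces. Hence each of their candidates and entries changes $\tilde O(1)$ times. ∎

### 5.3 Approximation Analysis

Fix a time $t$ and a path $Q$ that exists at time $t$. Tokens $\mathrm{tok}(\cdot,\cdot)$ are taken at time $t$. Let $t(z)$ be the time of the last renewal of $z$. The *snapshot of* $y$ means its latest one.

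Suppose that $t(y)\ge t(z)$. Then every live token $\sigma$ of $z$ has been live throughout $[t(y),t]$. The snapshot of $y$ therefore has a group $g(\sigma)$ containing $\sigma$, and $z$ has been a member of it throughout.

**Pieces.** Walk along $Q$ from $z$ toward $y$, until the first vertex $z^+$ for which $\mathrm{tok}(z,|zz^+|)$ is high. If there is no such vertex, then $y$ lies in the ball of the low token $\mathrm{tok}(z,|zy|)$.

Otherwise, the subpath from $z$ to $z^+$ is the *piece* of $z$. Let $xz^+$ be its last edge. Its *inner token* is the low token $\mathrm{tok}(z,|zx|)$, and its *outer token* is the high token $\mathrm{tok}(z,|zz^+|)$. If the inner token has level $b$, the piece is *free* when $xz^+\in E_{n/b}$, and *blocked* otherwise. A free piece gives a link from $z$ to $z^+$ of length $\lesssim|zz^+|$.

**Lemma 5.2.** Suppose that $t(y)\ge t(z)$ and that $z$ has a piece toward $y$. Let $e\notin E_a$ be an edge of $Q$ between $z$ and $y$, where $a\ge\sqrt n$. Suppose that one of the following holds:

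1. $\sigma$ is the inner token, its level is at least $n/a$, and $e$ is the last edge of the piece or lies beyond it;
2. $\sigma$ is the outer token, its level is at most $a$, and $e$ lies beyond the piece.

Then, in the snapshot of $y$, the group $g=g(\sigma)$ satisfies $R_0(g)+\rho_g\lesssim3|zy|$.

*Proof.* Let $z'=x$ in the first case and $z'=z^+$ in the second. Then $\rho_g\lesssim|zz'|$. In both cases $g$ is compatible with the hubs of level $a$. Write $e=e_1e_2$, with $e_1$ nearer to $z$.

Fix a time $s\in[t(y),t]$. The edge $e$ is not accepted at time $s$, so some hub $h$ of level $a$ has $e_2\in X_h$, $e_1\in Y_h$ and $\omega_h\lesssim3w(e)$. These memberships have held since $h$ was created. We claim that, from the start of its trace until time $s$,
$$\mu(h,g)\lesssim|zz'|+3|z'e_1|.$$

Let $\tau$ be the inner token. In the first case, use the entry $d_\tau(x)+\lambda(Y_h,x)$. In the second case, let $w=w(xz^+)$. Since $N_w(x)\subseteq B(z,\rho_\sigma)$, property (T2) gives $|N_w(x)|\le\kappa a$ from the birth of $\sigma$ on. Hence $\nu(h,x,w)$ exists and is $\lesssim w+3|z^+e_1|$. Use the entry $d_\tau(x)+\nu(h,x,w)$.

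At time $s$, candidate (a) plus $\rho_g$ is therefore
$$\lesssim3|ye_2|+3w(e)+|zz'|+3|z'e_1|+2|zz'|=3|zy|.$$
This holds for every $s\in[t(y),t]$, so it holds for the register. ∎

**Lemma 5.3.** Suppose that $z$ has a free piece toward $y$, with outer token $\sigma$ and last edge $xz^+$. Suppose that $t(y)\ge t(z')$ for $z'=z$ and for all $z'$ on $Q$ from $x$ to $y$. Then $R(g(\sigma))\lesssim3|zy|$ in the snapshot of $y$.

*Proof.* Set $z_0=z$, and let $z_{i+1}=z_i^+$ as long as $z_i$ has a free piece toward $y$. This stops at some $z_k$ with $k\ge1$. For $i<k$, let $g_i$ be the group of the outer token of $z_i$, and let $\rho_i\lesssim|z_iz_{i+1}|$ be its radius.

The last edge of each of these pieces was accepted at a renewal of one of its endpoints. Hence the link from $z_i$ to $z_{i+1}$ has existed throughout $[t(y),t]$, and the corresponding traces are $\lesssim|z_iz_{i+1}|$.

We claim that the weight of the source edge of $g_{k-1}$, plus $\rho_{k-1}$, is $\lesssim3|z_{k-1}y|$. If $z_k$ has no piece toward $y$, use candidate (b) with $\tau=\mathrm{tok}(z_k,|z_ky|)$.

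Otherwise, the piece of $z_k$ is blocked. Let $b$ be its inner level, so that its last edge is not in $E_{n/b}$.

- If $g_{k-1}$ has level at most $n/b$, apply Lemma 5.2(2) to $z_{k-1}$.
- Otherwise, $g_{k-1}$ is compatible with the group $g'$ of the inner token of $z_k$. Lemma 5.2(1) gives $R_0(g')+\rho_{g'}\lesssim3|z_ky|$, and the candidate through $g'$ proves the claim.

Now follow $g_{k-1},\dots,g_0$ in $\Gamma$. Passing from $g_{i+1}$ to $g_i$ increases the sum of the distance and the radius by $[\mathrm{link}(g_i,g_{i+1})]+2\rho_i\lesssim3|z_iz_{i+1}|$. Summing proves the lemma. ∎

**Lemma 5.4 (Approximation Guarantee).** Let $Q$ be a path between $u\ne v$. Its lifetime can be divided into $\tilde O(1)$ intervals such that, throughout each interval, one fixed key belongs to $\{u,v\}$ and has value $\lesssim3|Q|$.

*Proof.* First divide time at each renewal of $u$ or $v$, and at each death of one of their tokens. Consider one resulting interval, and assume that $t(u)\ge t(v)$.

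If $u$ or $v$ has no piece toward the other endpoint, use (K0). Otherwise, both pieces are fixed during the interval. Denote their inner tokens by $\tau_u,\tau_v$, their outer tokens by $\sigma_u,\sigma_v$, and their last edges by $x_uu^+$ and $x_vv^+$. Divide the interval again when either piece becomes free.

**Case 1: the piece of $v$ is blocked.** Apply Lemma 5.2(1) in the snapshot of $u$. Use (K2) with the trivial token of $u$ and $g(\tau_v)$.

From now on, the piece of $v$ is free. Order $Q$ from $u$ to $v$. Let $M$ be the subpath from $x_u$ to $x_v$ if $x_u$ strictly precedes $x_v$, and let $M=\{x_v\}$ otherwise. Choose a vertex $y$ as follows, breaking ties toward $u$.

- If no vertex of $M$ was renewed after $t(u)$, let $y$ be the latest renewed vertex from $u$ to $x_v$. Then $y$ does not lie after $x_u$.
- Otherwise, let $y$ be the latest renewed vertex of $M$.

Under either rule, $t(y)\ge t(z)$ for $z\in\{u,v\}$ and for all $z$ from $y$ to $x_v$. If $y$ lies after $x_u$, this holds for all $z\in M$. Unless stated otherwise, we use the snapshot of $y$. By Lemma 5.3,
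$$y\ne x_v\quad\Longrightarrow\quad R(g(\sigma_v))\lesssim3|yv|.\tag{1}$$

**Case 2: $y$ does not lie after $x_u$.** Then $d_{\tau_u}(y)\lesssim|uy|$, and we use the key $(\tau_u,g(\sigma_v))$. If $y\ne x_v$, the bound follows from (1). If $y=x_v$, there is a link from $v$ to $y$. Candidate (b), with the trivial token of $y$, then gives $R(g(\sigma_v))\lesssim|yv|+2|Q|$.

**Case 3: $y$ lies after $x_u$, and the piece of $u$ is free.** Lemma 5.3 gives $R(g(\sigma_u))\lesssim3|uy|$. If $y=x_v$, use the key $(\tau_v,g(\sigma_u))$. Otherwise, use $(g(\sigma_u),g(\sigma_v))$ and (1).

**Case 4: $y$ lies after $x_u$, and the piece of $u$ is blocked.** Let $b$ be the level of $\tau_u$, so that $x_uu^+\notin E_{n/b}$. Lemma 5.2(1) gives $R(g(\tau_u))\lesssim3|uy|$. There are four subcases.

- If $y=x_v$ and $\tau_v$ has level at most $b$, use the key $(\tau_v,g(\tau_u))$.
- If $y=x_v$ and $\tau_v$ has level above $b$, apply Lemma 5.2(1) to $v$ in the snapshot of $u$. Use (K2) with the trivial token of $u$.
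- If $y\ne x_v$ and $\sigma_v$ has level at least $n/b$, then $g(\tau_u)$ and $g(\sigma_v)$ are compatible. Use their key and (1).
- If $y\ne x_v$ and $\sigma_v$ has level below $n/b$, apply Lemma 5.2(2) to $v$ in the snapshot of $u$. Use (K2) with the trivial token of $u$.

It remains to count changes of the chosen key. Within an interval, the rule for $y$ changes at most once. Under the first rule we are always in Case 2. Under the second rule, the case and subcase depend only on whether $y=x_u$ and whether $y=x_v$. A fixed vertex can become $y$ only at one of its $\tilde O(1)$ renewals. Finally, $t(y)$ never decreases under a fixed rule, so each group $g(\cdot)$ above changes $O(\log n)$ times. ∎

**Proof of Theorem 1.** Let $N_1=\tilde O(1)$ bound the number of keys that ever belong to a pair. Let $N_2=\tilde O(1)$ bound the number of intervals in Lemma 5.4. Each pair has $N_1$ slots in cyclic order, which are filled with its keys as they appear. A slot has value $\infty$ if it is empty, or if its key no longer belongs to the pair.

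For $u\ne v$, start with $d[u,v]=1$ and a pointer to some slot. While the value of that slot exceeds $d[u,v]$, advance the pointer. Whenever the pointer has advanced more than $N_1N_2$ times since $d[u,v]$ last changed, multiply $d[u,v]$ by $1+\eta$. When the pointer stops, $d[u,v]\ge\delta(u,v)$.

Let $Q$ be a current shortest path. Let $D$ be the least power of $1+\eta$ that is at least the bound of Lemma 5.4 for $Q$. While $d[u,v]=D$, the pointer cannot pass the fixed key of an interval, so it advances at most $N_1$ times per interval. Hence $d[u,v]\le D\lesssim3|Q|$.

Each key keeps the pairs that point to it in a heap ordered by $d$. When a vertex leaves a group, we recheck its $n$ pairs. Each pointer advances $\tilde O(1)$ times in total. Together with Lemmas 4.1–4.3 and 5.1, this gives $\tilde O(n^2)$ total time. ∎

## 6 $(2+\varepsilon)$-APASP

We use the decomposition of a path into two balls and an edge [BK10, DFNV24]. The saving comes from grouping the endpoint whose token is older.

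In Sections 6 and 7, *low* means level at most $A$, for a parameter $A\le n^{2/3}$. Let $K=\sqrt A$. Opening all low tokens costs $\tilde O(nA^2)=\tilde O(n^2K)$. We run Lemma 2.1 on $G$ from the $\tilde O(n/A)$ possible pivots of high tokens. Let $\mathcal T$ be the cost of one such run.

**Lemma 6.1.** We can maintain estimates such that
$$d[u,v]\lesssim|Q|+2\max\{|ux|,|yv|\}$$
for every path $Q$ from $u$ to $v$:

1. for every vertex $x=y$ of $Q$, in $\tilde O(n^2K+n\mathcal T/A)$ time;
2. for every edge $xy$ of $Q$, with $x$ nearer to $u$, in $\tilde O(mA)$ additional time, if the maximum degree is $O(m/n)$.

*Proof.* In part 1, let $d^+_\tau=d_\tau$. In part 2, let $d^+_\tau(y)$ be a register with candidates $d_\tau(x)+w(xy)$ for $x\in B_\tau$. These registers cost $\tilde O(mA)$. For a low group $g$, let $d^+_g(x)$ be a register with candidates $d^+_\sigma(x)$, for the live tokens $\sigma$ of $g$. These cost $\tilde O(n^2)$.

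Each token $\tau$ of a vertex $u$ supplies estimates for $d[u,v]$ as follows.

- If $\tau$ is high and live, with pivot $p$, it supplies $\rho_\tau+\hat\delta(p,v)$.
- If $\tau$ is low, it has a register for each token $\sigma$ of level at most $K$. The candidates are $d^+_\tau(y)+d_\sigma(y)$ for $y\in B_\sigma$. This is an estimate for the owner $v$ of $\sigma$.
- If $\tau$ is low, it has a register for each group $g$ of level in $(K,A]$ in a window of $\tau$. The candidates are $d_\tau(x)+d^+_g(x)+2\rho_g$ for $x\in B_\tau$. This is an estimate for every member $v$ of $g$.

The second kind costs $\tilde O(n^2K)$. The third costs $\tilde O(n\cdot(n/K)\cdot A)=\tilde O(n^2K)$. Each pair receives $\tilde O(1)$ estimates, each changing $\tilde O(1)$ times, and we maintain their minimum. Every register has all its candidates from its creation, and no candidate decreases. So the registers lose only their rounding.

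Let $\tau=\mathrm{tok}(u,|ux|)$ and $\sigma=\mathrm{tok}(v,|yv|)$. If one is high, the first kind gives the bound. If both are low and one has level at most $K$, the second kind gives $\lesssim|Q|$. Otherwise, assume by symmetry that $\sigma$ precedes $\tau$. Then $\sigma$ lies in a window of $\tau$, and the third kind gives $\lesssim|Q|+2|yv|$. ∎

**Proof of Theorem 3.** We have $\mathcal T=m^{1+o(1)}$. For stretch $(2+\varepsilon,W_1)$, use part 1 with $A=(m/n)^{2/3}$. The vertex of a shortest path $Q$ nearest to its midpoint is within $(|Q|+W_1)/2$ of both ends.

For stretch $2+\varepsilon$, first split each vertex into a path of copies joined by edges of negligible weight, and rescale. This gives $O(n)$ vertices and maximum degree $O(m/n)$. Use part 2 with $A=\min\{\sqrt n,(m/n)^{2/3}\}$ and an edge that contains the midpoint of $Q$. ∎

## 7 $(\frac73+\varepsilon)$-APASP

### 7.1 Algorithm Description

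Let $A=n^{2/3}$ and $K=n^{1/3}$. We run Lemma 6.1(1) with $\mathcal T=\tilde O(n^2)$. We also maintain
$$\mathrm{top}(u,v)=\min_p\big(\hat\delta(p,u)+\hat\delta(p,v)\big),$$
where $p$ ranges over the $\tilde O(n^{1/3})$ high pivots. Both steps cost $\tilde O(n^{7/3})$.

**Shortcuts.** For a low token $\pi$ and $z\in B_\pi$, the pair $(\pi,z)$ may be declared a *shortcut*. It joins $z$ to the owner of $\pi$ and has length $d_\pi(z)$. We declare it at once if $\pi$ has level at most $K$.

In addition, for each token $\tau$ of $z$ and each window $I$ of $\tau$, we maintain the shrinking set
$$M(\tau,I)=\{\text{low }\pi\in I:\ z\in B_\pi,\ d_\pi(z)\le(1+\eta)\rho_\tau\}.$$
Once it has at most $\kappa K$ elements, we declare $(\pi,z)$ a shortcut for each of them. There are $\tilde O(n^{4/3})$ shortcuts in total, and maintaining these sets costs $\tilde O(nA)$.

**Centers.** When a window $I$ is created, each low token $\pi\in I$ gives a *center* $c=(\pi,I)$ with probability $1/K$. There are $\tilde O(n^{2/3})$ centers.

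For each group $g$ of $I$ with level in $(K,A]$, a register $\chi(c,g)$ has the candidates $d_\pi(z)+d_\sigma(z)+2\rho_g$, for live $\sigma\in g$ and $z\in B_\pi\cap B_\sigma$. There are $\tilde O(n^{4/3})$ such registers, with $\tilde O(n^{7/3})$ candidates in total.

Let $e(c,z)$ be the minimum of $d_\pi(z)$ and the values $\chi(c,g)$ for which $z$ is a member of $g$. It bounds the distance from the owner of $\pi$ to $z$.

**Lemma 7.1.** Let a path of length $r$ join $y$ and $z$, and let $\mathrm{tok}(y,r)$ and $\mathrm{tok}(z,r)$ be low. Then a shortcut of length $\lesssim r$ joins $y$ and $z$, or some center $c$ has $e(c,y)+e(c,z)\lesssim5r$.

*Proof.* If $y=z$, the trivial token gives a shortcut. Otherwise, assume that $\sigma=\mathrm{tok}(y,r)$ precedes $\tau=\mathrm{tok}(z,r)$. Then $\sigma\in M(\tau,I)$ for some window $I$ of $\tau$.

If $(\sigma,z)$ is not a shortcut, then $\sigma$ has level above $K$ and $|M(\tau,I)|>\kappa K$. With high probability, some $\pi\in M(\tau,I)$ gives a center $c=(\pi,I)$. Then $e(c,z)\lesssim r$, and the group of $\sigma$ in $I$ gives $e(c,y)\lesssim4r$. ∎

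**Routes through centers.** For each low token $\tau$ and each vertex $v$, we maintain, up to $O(1)$ roundings,
$$Z(\tau,v)=\min\{d_\tau(x)+w(xy)+e(c,y)+e(c,v)\}.$$
The minimum ranges over $x\in B_\tau$, edges $xy$ and centers $c=(\pi,I)$. We use the following registers.

| Register | Candidates |
|---|---|
| $F_1(x,g)$ | $w(xy)$ for members $y$ of $g$ |
| $F_2(x,c)$ | $w(xy)+d_\pi(y)$ for $y\in B_\pi$; $F_1(x,g)+\chi(c,g)$ |
| $F_3(\tau,c)$ | $d_\tau(x)+F_2(x,c)$ for $x\in B_\tau$ |
| $F_4(\tau,g)$ | $F_3(\tau,c)+\chi(c,g)$ |

A heap maintains $Z(\tau,v)$ as the minimum of the values $F_3(\tau,c)+d_\pi(v)$, and the values $F_4(\tau,g)$ for which $v$ is a member of $g$.

Each row, and the heaps, cost $\tilde O(n^{7/3})$. The centers and groups of a window are created together. Hence each of these registers has all its candidates from its creation, and loses only its rounding.

**Output.** For all $x,v$, a register $C(x,v)$ is created at time $0$. Its candidates are:

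- $\mathrm{top}(x,v)$;
- $Z(\tau,v)$, for the trivial token $\tau$ of $x$;
- $w(xy)+\ell$, for each shortcut of length $\ell$ that joins $v$ to a neighbor $y$ of $x$.

The estimate $d[u,v]$ is the minimum of the following values and their symmetric counterparts:

- the estimate of Lemma 6.1(1), and $\mathrm{top}(u,v)$;
- $Z(\tau,v)$, for low tokens $\tau$ of $u$;
- $\ell+C(x,v)$, for each shortcut of length $\ell$ that joins $u$ to a vertex $x$.

There are $\tilde O(n^{4/3})$ shortcuts, so these steps cost $\tilde O(n^{7/3})$.

### 7.2 Approximation Analysis

**Proof of Theorem 2.** Consider an edge $xy$ followed by a path of length $r$ from $y$ to $v$. At every time so far, either one of $\mathrm{tok}(y,r)$ and $\mathrm{tok}(v,r)$ was high, or Lemma 7.1 applied. In the first case, $\mathrm{top}(x,v)\lesssim w(xy)+3r$. In the second, another candidate of $C(x,v)$ was $\lesssim w(xy)+5r$. Therefore
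$$C(x,v)\lesssim w(xy)+5r.\tag{2}$$

Let $Q$ be a shortest path from $u$ to $v$, of length $D$. If some vertex of $Q$ is within $2D/3$ of both ends, Lemma 6.1(1) gives $\lesssim7D/3$. Otherwise, $Q$ has an edge $xy$ with $r_1=|ux|<D/3$ and $r_2=|yv|<D/3$.

If one of $\mathrm{tok}(u,r_1)$, $\mathrm{tok}(x,r_1)$ and $\mathrm{tok}(v,r_2)$ is high, then $\mathrm{top}(u,v)\lesssim5D/3$. Otherwise, apply Lemma 7.1 to $u$ and $x$. A shortcut gives $d[u,v]\lesssim D+4r_2$, by (2). A center gives $Z(\mathrm{tok}(v,r_2),u)\lesssim D+4r_1$. Both are $\lesssim7D/3$. ∎

## 8 $(1+\varepsilon,\,2(k-2)W_1+2W_2)$-APASP

This section combines the $k$-level hierarchy of [DHZ00, CZ01, KRS26] with the two-round search that [CZ01, KRS26] use for small $k$. We first derive from the tokens a hop reduction in the style of [HKN18, ŁN22].

**Lemma 8.1.** There is $\beta=n^{o(1)}$ such that, in $n^{2+o(1)}$ time, we can open a family of tokens with $\sum_\tau|B_\tau|=n^{1+o(1)}$ and the following property. At all times, for every $z$ and $L>0$, there are $r\in[L/\beta,L]$ and an opened token $\tau$ such that every walk of length $\ell\le r$ from $z$ to a vertex $z'$ satisfies $d_\tau(z)+d_\tau(z')\le\ell+4\theta r$.

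*Proof.* Let $\Lambda=2^{\sqrt{\log n}}$. Open each token of level $a$ whose owner lies in some $V_b$ with $b\ge a/\Lambda$. There are $\tilde O(n\Lambda/a)$ of them, which gives the size and time bounds.

Let $r_j=L(\theta/10)^j$. Some $j=O(\sqrt{\log n})$ has $|B(z,r_j)|\le\frac\Lambda2|B(z,r_{j+1})|$. Set $r=r_j/5$, so that $\beta=\theta^{-O(\sqrt{\log n})}$ suffices.

Apply (T3) to $z$ and $r_{j+1}$. It gives a pivot $p\in V_b$ with $\delta(z,p)\le\theta r$ and $b\ge|B(z,r_{j+1})|$. Apply (T3) to $p$ and $2r$. It gives a token $\tau$ of level at most $2|B(z,r_j)|\le\Lambda b$, so $\tau$ is opened. Finally, $d_\tau(z)+d_\tau(z')\le(1+\eta)(\ell+2\theta r)\le\ell+4\theta r$. ∎

**Algorithm Description.** In this section, registers round to powers of $1+\theta/\beta$, so each changes $n^{o(1)}$ times. Let $q=(m/n)^{1/k}$, and let $S_i=\bigcup_{a>q^i}V_a$ for $1\le i<k$. For $s\in S_i$, we maintain nondecreasing estimates $\ell_i(s,z)$ such that every walk $Q$ from $s$ to $z$ satisfies
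$$\ell_i(s,z)\le\gamma_i\big(|Q|+2(k-1-i)W_1(Q)\big),\qquad\gamma_i=(1+\theta)^{O(k-i)}.\tag{3}$$

For $i=k-1$, we use Lemma 2.1. For $0\le i\le k-2$, the procedure $\mathrm{Extend}(s,i,\iota)$ receives nondecreasing upper bounds $\iota(z)$ on $\delta(s,z)$, each changing $n^{o(1)}$ times. It sets $L_0=\infty$ and maintains the following registers for $j\le\beta$.

| Register | Candidates |
|---|---|
| $L'_j(z)$ | $\iota(z)$; $L_j(x)+w$ for $x\in N_w(z)$, once $N_w(z)$ has size at most $\kappa q^{i+1}$; $\ell_{i+1}(p,s)+\rho_\sigma$ for live tokens $\sigma$ of $z$ with level above $q^{i+1}$ and pivot $p$ |
| $H_j(\tau)$ | $L'_j(x)+d_\tau(x)$ for $x\in B_\tau$ |
| $L_{j+1}(z)$ | $H_j(\tau)+d_\tau(z)$ for opened $\tau$ with $z\in B_\tau$ |

Its output is $L_{\beta+1}$, and it costs $n^{1+o(1)}q^{i+1}$.

**Lemma 8.2.** Assume (3) for $i+1$. Let $Q=Q_1Q_2$ be a walk from $s$ to $v$, where $Q_2$ starts at $y$ and has edges of weight at most $W$. Let $E=2W+2(k-2-i)W_1(Q)$ and $\gamma\ge(1+\theta)\gamma_{i+1}$. If $\iota(y)\le\gamma(|Q_1|+E)$, then
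$$L_{\beta+1}(v)\le(1+O(\theta))\,\gamma\,(|Q|+E).$$

*Proof.* Let $L=|Q|$. If $L=0$, use the trivial token. Otherwise, we prove the following by induction on $j$. If $z\in Q_2$ has position $x$ along $Q$, and $x-|Q_1|<jL/\beta$, then
$$L_j(z)\le(1+\theta/\beta)^{3j}\big(\gamma(x+E)+4\theta(x+L)\big).$$
This is vacuous for $j=0$, and the case $j=\beta+1$ proves the lemma.

For the step to $j+1$, fix any time up to the present, and take $r,\tau$ from Lemma 8.1 for $z$ and $L$. Let $z'$ be the first vertex of $Q_2$ with position $x'\ge x-r$. We claim that $L'_j(z')$ has always had a candidate that is at most
$$(1+\theta/\beta)^{3j}\big(\gamma(x'+E)+4\theta(x-r+L)\big).$$

If $z'$ starts $Q_2$, use $\iota$. Otherwise, let $z''z'$ be the preceding edge, of weight $w\le W$. The position of $z''$ is below $x-r$, so induction applies to it. At each time, one of two cases holds.

- If $\mathrm{tok}(z',w)$ has level at most $q^{i+1}$, then (T2) provides the candidate $L_j(z'')+w$.
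- Otherwise, its pivot $p$ lies in $S_{i+1}$. The walk from $p$ to $z'$ and back along $Q$ has length at most $x'+(1+\theta)w$. Its edges weigh at most $(1+\theta)W_1(Q)$. By (3), the candidate of this token is at most $\gamma(x'+E)$.

This proves the claim. Passing through $H_j(\tau)$ adds at most $x-x'+4\theta r$, and there are three roundings. This completes the induction. ∎

**Proof of Theorem 4.** For $i=k-2,\dots,1$ and $s\in S_i$, run $\mathrm{Extend}$ with $\iota(s)=0$ and $\iota=\infty$ elsewhere. Lemma 8.2, with $Q_1$ empty and $W=W_1(Q)$, gives (3).

At level $0$ we run two rounds. In the first, each vertex $y$ runs $\mathrm{Extend}$ with $\iota(x)$ equal to the weight of the edge $yx$. In the second, each vertex $u$ runs $\mathrm{Extend}$ with $\iota(y)$ equal to the first-round estimate of $y$ for $u$. The second round gives $d[u,\cdot]$.

Let $xy$ be the heaviest edge of a shortest path $Q$ from $u$ to $v$, with $x$ nearer to $u$. Let $E=2W_2+2(k-2)W_1$. In the first round, apply Lemma 8.2 with $Q_1$ the edge $yx$ and $Q_2$ the subpath from $x$ to $u$. In the second round, apply it with $Q_1$ the subpath from $u$ to $y$ and $Q_2$ the rest of $Q$. In both rounds we may take $W=W_2$. Hence
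$$d[u,v]\le(1+\theta)^{O(k)}(|Q|+E)\le(1+O(k^2\theta))|Q|+E.$$
By the choice of $\theta$, this is the claimed stretch.

Level $i\le k-2$ has $\tilde O(n/q^i)$ sources and costs $n^{2+o(1)}q$. Level $k-1$ costs $(n/q^{k-1})m^{1+o(1)}=n^{2+o(1)}q$. ∎

## 9 Discussion: Limitations of Our Approach

Theorem 1 determines the total update time for maintaining a $(3+\varepsilon)$-approximate distance matrix, up to logarithmic factors. Its guarantee is multiplicative. A piece pays for its detour with its whole length, so the proof does not bound the error by a few heavy edges.

For the same reason, Theorem 4 still charges $W_1$ repeatedly. We do not reach the static additive term $2\sum_{i<k}W_i$ for $k\ge4$, and we do not improve the dense near-additive tradeoff of [KRS26]. All our algorithms also require an oblivious adversary.

Two questions from [KRS26] remain open.

**Question 2.** Can $(2+\varepsilon,W_1)$-APASP be maintained in $n^{2+o(1)}$ total update time?

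**Question 3.** Can $(1+\varepsilon,\,2\sum_{i<k}W_i)$-APASP be maintained in $n^{2-1/k+o(1)}m^{1/k}$ total update time for $k\ge4$?
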